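\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\uout}{u_{\rm out}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\square$\vskip.2cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
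\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Perfectly Matched Layers on Convex Domains\\ for Maxwell's and Pauli's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article proves that the conformal perfectly matched layer around an arbitrary convex body in $\RR^3$ is stable for all time, for Maxwell's equations and for Pauli's equations. The body may have faces, edges and corners, and the layer may be thin. The absorption is any bounded nonnegative function of the distance to the body whose integral $\Sigma$ exceeds a threshold. With the natural absorbing condition at the outer wall there are no exponentially growing modes. The error in the body is $O(e^{-2c\Sigma})$ in $L^2$ of the whole time axis, with an explicit rate and no loss of derivatives. The proof treats the Laplace transform. At high frequency the layer is exchanged for another that has the same Cauchy data and satisfies an energy estimate. The other frequencies are controlled by an integral equation on the wall. No separation of variables is used.
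\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the long time behavior of perfectly matched layers (PML) that follow the shape of the region they surround. The sources, and the points where the solution is wanted, lie in a convex body. One computes on a neighborhood of the body. In the added layer the equations are changed so that waves are damped without reflection, and an absorbing condition is imposed at the outer wall. The computed solution should not grow, and it should stay exponentially close to the true one however long the computation runs. We prove both properties when the absorption is strong enough.

Halpern and Rauch proved wellposedness of B\'erenger's layers \cite{Ber} with variable absorptions on a rectangular solid, first for Pauli's equations \cite{HR1} and then for Maxwell's \cite{HR2}. Their estimates carry a large exponential weight in time. In \cite{HR1} they single out two open problems for $x$-dependent absorptions, bounds uniform in time and exponential decay across the layer. We address both for the conformal layers of Teixeira and Chew \cite{TC} and Lassas and Somersalo \cite{LS}. These layers present an additional difficulty. Their coefficients contain the curvatures of the body, so they depend on all three variables and are in general only bounded and measurable. Neither separation of variables nor the method of images is available.

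\begin{definition}\label{def:layer}
Fix a compact convex set $K\subset\RR^3$ with nonempty interior, and a thickness $\ell>0$. Define
$$
d(x):={\rm dist}(x,K),\qquad \Omega:=\{d<\ell\},\qquad \Gamma:=\partial\Omega,\qquad \nu:=\nabla d\ \ {\rm on}\ \RR^3\setminus K .
$$
An {\bf absorption} is a nonnegative $\sigma\in L^\infty(\RR)$ supported in $[0,\ell]$. Its {\bf strength} is $\Sigma:=\int\sigma$. The {\bf conformal stretching} is
\begin{equation}\label{eq:b}
b(x):=\Big(\int_0^{d(x)}\sigma(s)\,ds\Big)\,\nu(x),\qquad b:=0\ \ {\rm on}\ K,\qquad B:=\nabla b .
\end{equation}
\end{definition}

The surface $\Gamma$ is of class $C^{1,1}$. Its outward normal is $\nu$, and its principal curvatures $\kappa_1,\kappa_2$ lie in $[0,1/\ell]$. Since $0\le\nabla^2d\le1/d$, the matrix $B$ is symmetric with $0\le B\le\|\sigma\|_\infty$.

\begin{example}
If $K$ is a ball this is the spherical PML. If $K$ is a cube the layer is B\'erenger's over the faces, cylindrical along the edges and spherical at the corners. The matrix $B$ jumps where these pieces meet.
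\end{example}

The two systems are treated together. For $\xi,\eta\in\CC^3$ the product $\xi\cdot\eta$ is bilinear, and
\begin{equation}\label{eq:A}
A(\xi)=\sum A_k\xi_k:=\begin{pmatrix}\xi_3&\xi_1-i\xi_2\\ \xi_1+i\xi_2&-\xi_3\end{pmatrix},
\qquad A(\xi)A(\eta)=\xi\cdot\eta+iA(\xi\times\eta).
\end{equation}
On $\Gamma$ let $\pi^\pm:=(I\pm A(\nu))/2$.

\begin{definition}
Both systems have the form $(\partial_t+A(\partial))u=f$, with $u$ valued in a space $V$ and $f$ in a space $W\supset V$.

{\bf i.} For {\bf Pauli's equations}, $V=W=\CC^2$, $\uin:=\pi^-u$, and $\uout:=\pi^+u$.

{\bf ii.} For {\bf Maxwell's equations}, $W$ is the space of $2\times2$ matrices, $V$ consists of those with trace zero, $\uin:=\pi^-u\pi^+$, and $\uout:=\pi^+u\pi^-$.

In both cases $\caD:=\{u\in H^1(\Omega;V):\uin=0\ {\rm on}\ \Gamma\}$.
\end{definition}

In the second case write $u=A(F)$ and $f=A(j)+\varrho I$. The system is then $\partial_tF+i\curl F=j$, $\dv F=\varrho$, which is Maxwell's system for $F=E+iH$. With $F_\nu:=\nu\cdot F$,
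\begin{equation}\label{eq:J}
u=\uout+\uin+F_\nu A(\nu),\qquad \uout-\uin=A(J),\qquad J:=i\,\nu\times F .
\end{equation}
Thus $\uin=0$ is the Silver--M\"uller condition. For Pauli's equations it is the condition of \cite{HR1}. With the scalar product $\langle u,v\rangle:=\tr(v^*u)$, both systems satisfy
\begin{equation}\label{eq:flux}
\langle A(\nu)u,u\rangle=|\uout|^2-|\uin|^2,\qquad u\in V.
\end{equation}

\begin{definition}
The {\bf layer equations} have unknowns $u$ and $v=(v_1,v_2,v_3)$. They are
\begin{equation}\label{eq:pml}
\begin{aligned}
&\partial_tu+\sum_kA_k(\partial_ku-v_k)=f,\qquad (\partial_t+B)v=B\nabla u\qquad{\rm on}\ \RR\times\Omega,\\
&\uin=0\qquad {\rm on}\ \RR\times\Gamma .
\end{aligned}
\end{equation}
Taking the Laplace transform and eliminating $v$ gives the {\bf stretched operator}
$$
\caL_\tau:=\tau+A(\widetilde\partial),\qquad \widetilde\partial:=\tau(\tau+B)^{-1}\nabla,\qquad \Re\tau>0 .
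$$
For Pauli's equations every $f\in L^2(\Omega;W)$ is called {\bf admissible}. For Maxwell's equations $f=A(j)+\varrho I$ is admissible at $\tau$ when it conserves charge, that is
$$
\int_\Omega(\tau\varrho\chi+j\cdot\widetilde\partial\chi)\det(\tau+B)\,dx=0\qquad\hbox{for all }\chi\in H^1(\RR^3).
$$
\end{definition}

For a source supported in $K$ the last condition is $\tau\varrho=\dv j$. The rate of convergence is the cosine of the most oblique angle at which a ray from $K$ meets the wall,
$$
c_0:=\min\Big\{\frac{\nu(x)\cdot(x-y)}{|x-y|}\ :\ x\in\Gamma,\ y\in K\Big\}\ \ge\ \frac{\ell}{{\rm diam}\,\Omega}\,.
$$
The main result solves the stretched equation in the whole right half plane.

\begin{theorem}\label{thm:stretched}
For each $K$ and $\ell$ there is a $\Sigma_0$ so that the following hold, for both systems and every absorption with $\Sigma\ge\Sigma_0$.

{\bf i.} For all $\Re\tau>0$, $\caL_\tau:\caD\to L^2(\Omega;W)$ is one to one with closed range.

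{\bf ii.} If $f:\{\Re\tau>0\}\to L^2(\Omega;W)$ is holomorphic and admissible, there is a unique holomorphic $u:\{\Re\tau>0\}\to\caD$ with $\caL_\tau u=f$. For each $\gamma>0$,
\begin{equation}\label{eq:poly}
\|u(\tau)\|_{H^1(\Omega)}\le C_{\gamma,\sigma}\,|\tau|^4\,\|f(\tau)\|_{L^2(\Omega)},\qquad\Re\tau\ge\gamma .
\end{equation}

{\bf iii.} Suppose in addition that $f$ is supported in $K$, and let $u^0\in H^1(\RR^3)$ solve $(\tau+A(\partial))u^0=f$. For $0<c<c_0$ there is a $C$, depending only on $K,\ell,c$, so that for all $\Re\tau>0$,
\begin{equation}\label{eq:error}
e^{2c\Sigma}\,\|u-u^0\|_{L^2(K)}+e^{c\Sigma}\,\|\uout\|_{L^2(\Gamma)}\le C\,\|f\|_{L^2(K)} .
\end{equation}
\end{theorem}

In the next statement, a causal solution of \eqref{eq:pml} is a Laplace transformable distribution in $t$, supported in $t\ge0$, with values in $\caD\times L^2(\Omega)$.

\begin{theorem}\label{thm:time}
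Let $\Sigma\ge\Sigma_0$. Suppose that $f$ is supported in $[0,\infty[\times K$ and that $e^{-\gamma t}f\in L^2$ for all $\gamma>0$. For Maxwell's equations suppose that $\partial_t\varrho=\dv j$. Then \eqref{eq:pml} has exactly one causal solution, and $e^{-\gamma t}(u,v)\in H^{-4}(\RR;\caD\times L^2(\Omega))$ for every $\gamma>0$. Let $u^0$ be the solution of $(\partial_t+A(\partial))u^0=f$ on $\RR^{1+3}$ that vanishes for $t<0$. With $c,C$ from Theorem \ref{thm:stretched},
\begin{equation}\label{eq:timeerror}
\begin{aligned}
\|e^{-\gamma t}(u-u^0)\|_{L^2(\RR\times K)}&\le C\,e^{-2c\Sigma}\,\|e^{-\gamma t}f\|_{L^2(\RR\times K)},\\
\|e^{-\gamma t}\uout\|_{L^2(\RR\times\Gamma)}&\le C\,e^{-c\Sigma}\,\|e^{-\gamma t}f\|_{L^2(\RR\times K)},
\end{aligned}
\end{equation}
for all $\gamma\ge0$, the value $\gamma=0$ included.
\end{theorem}

To our knowledge this is the first stability or convergence theorem in the time domain for layers around a general convex body, even a smooth one.

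\begin{remark}
{\bf i.} The second estimate expresses the decay across the layer. The total energy that ever leaves through the wall is $O(e^{-2c\Sigma})$. The first estimate, applied to $f$ and $\partial_tf$, gives
$$
\sup_{t}\|u(t)-u^0(t)\|_{L^2(K)}\le C\,e^{-2c\Sigma}\,\|f\|_{H^1(\RR;L^2(K))}.
$$
For comparison, $e^{-2c_0\Sigma}$ is the attenuation of a plane wave that crosses a flat layer twice at an angle with cosine $c_0$.

{\bf ii.} For every absorption, weak or strong, Proposition \ref{prop:wp} gives wellposedness with the estimate of \cite{HR1}. We do not know whether a weak layer can have a growing mode. Inside the layer we prove only that growth is slower than every exponential. Scatterers and discretization are not considered.

{\bf iii.} A surface with a negative principal curvature gives $B$ a negative eigenvalue, so $(\tau+B)^{-1}$ has a pole with $\tau>0$. Teixeira, Hwang and Chew \cite{THC} predicted from the location of such poles that conformal layers are stable precisely around convex bodies. That criterion concerns the coefficients, and does not exclude eigenvalues of the boundary value problem. Theorem \ref{thm:stretched} excludes them when $\Sigma\ge\Sigma_0$.

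{\bf iv.} At a fixed frequency, Lassas and Somersalo \cite{LS} proved exponential convergence for the Helmholtz equation in smooth convex geometry as the layer thickens. Oltman, Spence, Wunsch and Zou \cite{OSWZ} treat the time harmonic Maxwell system at high frequency, with an obstacle, for radial and Cartesian layers whose strength is proportional to the frequency. Results in the time domain concern separable layers. They include constant absorptions \cite{BJ}, the half plane \cite{DJ}, the disk \cite{Chen,BV}, rectangles with piecewise constant absorption \cite{CW}, and waveguides \cite{BK}.
\end{remark}

The plan is the following. Section \ref{sec:stretched} solves the stretched equation on $\RR^3$, shows that its Cauchy data on $\Gamma$ do not depend on the stretching inside $\Omega$, and reduces solvability to uniqueness. Section \ref{sec:high} treats $|\tau|\ge M\Sigma$ for a large $M$. The conformal stretching is replaced by one that absorbs throughout $\Omega$ and very strongly in the normal direction, and the energy method then applies. Section \ref{sec:low} treats $|\tau|\le M\Sigma$. There the trace $\uout$ satisfies an integral equation with operator $I+T$. We do not show that $T$ is small, but oscillation makes $T^2$ small. Section \ref{sec:main} derives the two theorems.

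Throughout, $\tau=\omega e^{i\theta}$ with $\omega>0$ and $|\theta|<\pi/2$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$. The cutoff $\chi_0\in C_0^\infty(]-2,2[)$ has values in $[0,1]$ and equals $1$ on $[-1,1]$.

\section{The stretched system and its Cauchy data}\label{sec:stretched}

\subsection{Stretchings of $\RR^3$}

\begin{definition}
A {\bf stretching} is a Lipschitz map $b:\RR^3\to\RR^3$ with $B=\nabla b$ symmetric and nonnegative almost everywhere. Define $\caL_\tau$ as before, and
$$
Z(x):=\tau x+b(x),\qquad \nabla_Z:=(\tau+B)^{-1}\nabla .
$$
For a pair of points $x,y$ write
$$
a:=x-y,\quad \alpha:=\omega a,\quad\beta:=b(x)-b(y),\quad Z:=\tau a+\beta,\quad R:=(Z\cdot Z)^{1/2},\quad r:=|\alpha+\beta| .
$$
\end{definition}

Every stretching satisfies $a\cdot\beta\ge0$. For real $\tau>0$, $x\mapsto Z(x)$ is a bi-Lipschitz map of $\RR^3$ onto itself that transforms $\caL_\tau$ into $\tau(1+A(\partial_Z))$. Identities for the unstretched system therefore hold for real $\tau$. They extend to $\Re\tau>0$ whenever both sides are holomorphic. This device, used in \cite{HPR,HR1}, is called {\it continuation} below. The complex distance $R$ is the basic tool of \cite{LS}.

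\begin{lemma}\label{lem:R}
If $a\cdot\beta\ge0$ and $(a,\beta)\ne0$, the principal root $R$ has argument between $0$ and $\theta$, and
\begin{gather}
r/\sqrt2\le|Z|\le r,\qquad r^2\cos\theta\le|R|^2\le r^2,\label{eq:R1}\\
|R|^4\ge(|\alpha|^2-|\beta|^2)^2+4(\alpha\cdot\beta)^2,\label{eq:R2}\\
|a|\Re R\ge|a|^2\Re\tau+a\cdot\beta,\qquad 2|R|\Re R\ge\alpha\cdot\beta.\label{eq:R3}
\end{gather}
\end{lemma}

{\bf Proof.} One has $|Z|^2=|\alpha|^2+2\alpha\cdot\beta\cos\theta+|\beta|^2$, and
$$
e^{-i\theta}R^2=e^{i\theta}|\alpha|^2+2\alpha\cdot\beta+e^{-i\theta}|\beta|^2 .
$$
These give the argument of $R$, \eqref{eq:R1} and \eqref{eq:R2}. For $a\ne0$ write $R^2=P^2+s^2$, with $P=\tau|a|+a\cdot\beta/|a|$ and $s$ real. Then
$$
2(\Re R)^2=|P^2+s^2|+\Re P^2+s^2\ge|P|^2+\Re P^2=2(\Re P)^2,
$$
which is the first part of \eqref{eq:R3}. If $|\theta|\ge\pi/4$, then $2|R|\Re R\ge|\Im R^2|\ge2|\sin\theta|\,\alpha\cdot\beta$. If $|\theta|\le\pi/4$, then $2|R|\Re R\ge|R|^2\ge2\alpha\cdot\beta$. \qed

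The fundamental solutions of $1-\Delta$ and $1+A(\partial)$ are
$$
\sG(Z):=\frac{e^{-R}}{4\pi R},\qquad \sE(Z):=\sG-A(\nabla\sG).
$$
Since $B$ is only measurable, ellipticity needs the following result of Coifman, McIntosh, Meyer and David \cite{CMM,CDM}.

\begin{theorem}\label{thm:CMM}
Let $b:\RR^3\to\RR^3$ be Lipschitz, and let $k\in C^\infty(\RR^6\setminus0)$ be odd and homogeneous of degree $-3$. The operators with kernels $k(x-y,b(x)-b(y))1_{|x-y|>\eps}$ are bounded on $L^2(\RR^3)$. The bound depends only on the Lipschitz constant of $b$ and finitely many derivatives of $k$ on the unit sphere.
\end{theorem}

\begin{proposition}\label{prop:free}
For every stretching and $\Re\tau>0$,
\begin{equation}\label{eq:ellfree}
\|\nabla u\|_{L^2(\RR^3)}\le C_\tau\|A(\widetilde\partial)u\|_{L^2(\RR^3)},\qquad u\in H^1(\RR^3;W).
\end{equation}
The map $\caL_\tau:H^1(\RR^3;W)\to L^2(\RR^3;W)$ is invertible, with inverse
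\begin{equation}\label{eq:resolvent}
\caR_\tau f(x):=\frac1\tau\int\sE(Z)\,f(y)\,\det(\tau+B(y))\,dy .
\end{equation}
\end{proposition}

{\bf Proof.} By \eqref{eq:R1}, $k_j(a,\beta):=\pi^{-2}Z_j/R^4$ is smooth near the cone $\{a\cdot\beta\ge0\}\setminus0$. After an even conic cutoff, Theorem \ref{thm:CMM} applies, locally uniformly in $\tau$. For Lipschitz $f,g$ with compact support, symmetric truncations of $\iint k_jf(y)g(x)$ converge to
$$
\frac12\iint k_j(a,\beta)\big(f(y)g(x)-f(x)g(y)\big)\,dx\,dy .
$$
This integral converges absolutely and is holomorphic in $\tau$. It therefore defines a holomorphic family of bounded operators $K_j$ on $L^2$. For real $\tau$, $S_j:=K_j\circ\det(\tau+B)$ is the Riesz transform in the variable $Z$. By continuation, $\widetilde\partial_ju=-S_jA(S)A(\widetilde\partial)u$ for all $\Re\tau>0$. This proves \eqref{eq:ellfree}.

By Lemma \ref{lem:R}, the kernel of $\caR_\tau$ is $O((|a|^{-1}+|a|^{-2})e^{-|a|\Re\tau})$, locally uniformly in $\tau$. So $\caR_\tau$ is a holomorphic family of bounded operators on $L^2$, and continuation gives $\caR_\tau\caL_\tau=I$. With \eqref{eq:ellfree}, this shows that $\caL_\tau$ is bounded below from $H^1$ to $L^2$. It is onto for real $\tau$, hence for all $\tau$ by the method of continuity. \qed

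\subsection{Green's formula and the exchange of stretchings}

In this subsection $b$ is any stretching equal to $\Sigma\nu$ outside $\Omega$. On $\Gamma$, the differential $dZ=\tau\,dx+\Sigma\,d\nu$ takes values in the complexified tangent plane. Therefore, for $p,p'\in\CC^3$,
\begin{equation}\label{eq:area}
(p\cdot dZ)\wedge(p'\cdot dZ)=\nu\cdot(p\times p')\,dS_\tau,\qquad dS_\tau:=(\tau+\Sigma\kappa_1)(\tau+\Sigma\kappa_2)\,dS .
\end{equation}
Stokes' theorem is used in the form
\begin{equation}\label{eq:stokes}
\int_\Gamma f\,dg\wedge dh=\int_\Omega df\wedge dg\wedge dh .
\end{equation}
It holds for Lipschitz functions. For fixed Lipschitz $h$ it extends the left side to a continuous antisymmetric form in $f,g\in H^{1/2}(\Gamma)$. It also gives $\int_\Omega\nabla_Zf\,\det(\tau+B)\,dx=\int_\Gamma f\nu\,dS_\tau$.

Continuation of the classical Green's formula shows that every $u\in H^1(\Omega;W)$ satisfies, on $\Omega$,
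\begin{equation}\label{eq:green}
u=\caR_\tau(1_\Omega\caL_\tau u)-\int_\Gamma\sE(Z)\,A(\nu(y))\,u(y)\,dS_\tau(y).
\end{equation}
For Pauli's equations $A(\nu)u=\uout-\uin$. For Maxwell's equations the next lemma removes the normal component.

\begin{lemma}\label{lem:normal}
If $u=A(F)\in H^1(\Omega)$ satisfies $\caL_\tau u=0$ near $\Gamma$, then
\begin{equation}\label{eq:normal}
\int_\Gamma\chi F_\nu\,dS_\tau=i\int_\Gamma d\chi\wedge(F\cdot dZ),\qquad\chi\in H^{1/2}(\Gamma).
\end{equation}
The integral in \eqref{eq:green} has trace zero. It is equal to
\begin{equation}\label{eq:green2}
\int_\Gamma\big(\sE(Z)A(J)+J\cdot\nabla\sE(Z)\big)\,dS_\tau .
\end{equation}
\end{lemma}

{\bf Proof.} Extend $\chi$ with support near $\Gamma$, where $\dv_ZF=0$ and $\curl_ZF=iF$. By \eqref{eq:stokes}, both sides of \eqref{eq:normal} equal $\int_\Omega\nabla_Z\chi\cdot F\,\det(\tau+B)\,dx$. Next, $A(\nu)u=F_\nu I+A(J)$. Take for $\chi(y)$ the entries of $\sE(Z)$ and use \eqref{eq:area} to obtain \eqref{eq:green2}. The trace of its integrand is $-2\nabla\sG\cdot J+2J\cdot\nabla\sG=0$. \qed

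The next result is a Lipschitz version of the deformation principle of complex scaling \cite{SZ}.

\begin{proposition}[Exchange]\label{prop:exchange}
Let $b,b'$ be stretchings equal to $\Sigma\nu$ outside $\Omega$, with operators $\caL_\tau,\caL'_\tau$. If $u\in H^1(\Omega;V)$ and $\caL_\tau u=0$, there is a $u'\in H^1(\Omega;V)$ with $\caL'_\tau u'=0$ and $u'|_\Gamma=u|_\Gamma$.
\end{proposition}

{\bf Proof.} Extend $u$ to an element of $H^1(\RR^3)$. Then $f:=\caL_\tau u$ vanishes on $\Omega$, and $u=\caR_\tau f$. Define $u':=\caR'_\tau f\in H^1(\RR^3;W)$. The two kernels agree when both points are outside $\Omega$. So $u'=u$ there, and the boundary values coincide. For Maxwell's equations apply \eqref{eq:green} to $u'$. The passage to \eqref{eq:green2} uses only \eqref{eq:normal}, which holds for the common boundary values. Therefore $\tr u'=0$. \qed

\subsection{Ellipticity of the BVP and wellposedness}

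Now $b$ is the conformal stretching \eqref{eq:b}.

\begin{lemma}\label{lem:elliptic}
For $\Re\tau>0$ and $u\in H^1(\Omega;W)$ with boundary values in $V$,
\begin{equation}\label{eq:elliptic}
\|u\|_{H^1(\Omega)}\le C_{\tau,\sigma}\big(\|A(\widetilde\partial)u\|+\|u\|+\|\uin\|_{H^{1/2}(\Gamma)}\big).
\end{equation}
For $\sigma=0$ the constant depends only on $\Omega$.
\end{lemma}

{\bf Proof. Pauli.} Subtract an extension of $\uin$ and use a partition of unity. By \eqref{eq:ellfree}, it suffices to treat $u\in\caD$ supported within a small distance $\rho$ of a given point of $\Gamma$. Rotations act on $A(\xi)$ by unitary conjugation. So we may suppose that the point is $0$ and that $\nu(0)=e_3$. Near $0$, $\Gamma$ is a graph $x_3=-q(y)$, $y\in\RR^2$, with $q$ convex. Extend $q$ from a neighborhood of $0$ to a convex function on $\RR^2$ with Lipschitz gradient.

In the bi-Lipschitz coordinates $x=(y,-q(y))+t\nu(y)$, $t<0$,
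$$
\frac{\partial Z}{\partial(y,t)}=\tau+\nabla b^0+O(\rho),\qquad b^0(y,t):=\Big(\Sigma\nabla q(y),\ \int_0^t\sigma(\ell-|s|)\,ds\Big).
$$
The map $b^0$ is a stretching, and $\nabla b^0$ is block diagonal and even in $t$. The Lipschitz matrix $Q:=\pi^+(0)\pi^+(y)+\pi^-(0)\pi^-(y)$ is $I+O(\rho)$, and $w:=Qu$ satisfies $A_3w=w$ at $t=0$. So $w(y,t):=A_3w(y,-t)$ extends $w$ to $H^1(\RR^3)$. For the operator of $b^0$, anticommutation shows that $|A(\widetilde\partial)w|$ is even in $t$. Apply \eqref{eq:ellfree} for $b^0$ and absorb the errors $O(\rho)\|\nabla u\|$.

{\bf Maxwell.} Extend $\pi^+$ to a Lipschitz matrix on $\Omega$. Apply the Pauli estimate to the columns of $u\pi^+$, using $\pi^-(u\pi^+)=\uin$. This bounds $u\pi^+$ in $H^1$. Then apply it to the columns of $u$, using $\pi^-u=\uin-\tr(u\pi^+)\,\pi^-$ on $\Gamma$. \qed

\begin{proposition}\label{prop:wp}
Let $\sigma$ be any absorption.

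{\bf i.} There is a $C=C(\Omega)$ so that for $\Re\tau\ge C(1+\|\sigma\|_\infty)$ and $u\in\caD$,
$$
(\Re\tau)\|u\|+(\Re\tau)^{1/2}\|\uout\|_\Gamma+\frac{\Re\tau}{|\tau|}\|\nabla u\|\le C\|\caL_\tau u\| .
$$

{\bf ii.} Suppose that $\caL_\tau$ is one to one on $\caD$ for $\Re\tau>\gamma$, where $\gamma\ge0$. Then it is bounded below, locally uniformly in that half plane. Each holomorphic admissible $f$ on the half plane equals $\caL_\tau u$ for a unique holomorphic $u$ with values in $\caD$.
\end{proposition}

{\bf Proof. i.} For $\sigma=0$ the first two terms are bounded by the energy identity and \eqref{eq:flux}, and then the third by \eqref{eq:elliptic}. In general $|(\widetilde\partial-\nabla)u|\le\|\sigma\|_\infty|\nabla u|/|\tau|$, and this error is absorbed by the third term.

{\bf ii.} The lower bound follows from \eqref{eq:elliptic} and Rellich's compactness theorem. It is locally uniform because $\caL_\tau$ is continuous in $\tau$.

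Consider first real $\tau$. In the variable $Z$ the operator is $\tau(1+A(\partial_Z))$ on a $C^{1,1}$ domain. Let it act on $W$-valued functions. The boundary is then noncharacteristic. By \eqref{eq:flux} and a count of dimensions, the Lipschitz family of spaces $\{u\in V:\uin=0\}$ is maximal nonnegative. For such problems weak solutions exist and are strong \cite{LP,Rauch}. That is, the $H^1$ functions satisfying the boundary condition have dense image in $L^2$. By the energy identity and \eqref{eq:elliptic} the image is closed, so there is a solution $u\in H^1(\Omega;W)$. For Maxwell's equations $\tr u\in H^1_0$, and $\tau(1-\Delta_Z)\tr u=\tr\,(1-A(\partial_Z))f=0$ by admissibility. Therefore $\tr u=0$ and $u\in\caD$.

Near any $\tau_0$ in the half plane, let $S$ be a bounded left inverse of $\caL_{\tau_0}$ and define $u(\tau):=(S\caL_\tau)^{-1}Sf(\tau)$. Then $f(\tau)$ is in the range of $\caL_\tau$ exactly when the holomorphic function $\caL_\tau u-f$ vanishes at $\tau$. This happens for all real $\tau$, so the identity theorem shows that it happens everywhere. \qed

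\section{Analysis of the BVP for $|\tau|\ge M\Sigma$}\label{sec:high}

For functions on $\Gamma$ define $\tn{g}^2:=\|g\|^2_{H^{1/2}(\Gamma)}+\omega\|g\|_\Gamma^2$. Write
$$
\zeta:=\Sigma/\tau,\qquad\eps:=|\zeta|,\qquad\Phi:=(1+\zeta\kappa_1)(1+\zeta\kappa_2),\qquad{\rm so}\quad dS_\tau=\tau^2\Phi\,dS .
$$

\begin{theorem}\label{thm:high}
There are $M,C$, depending only on $K,\ell$, so that if $\Sigma\ge1$, $\Re\tau>0$ and $\omega\ge M\Sigma$, then every $u\in H^1(\Omega;V)$ with $\caL_\tau u=0$ satisfies
$$
\omega\|\uout\|_\Gamma^2+\eps\,\tn{u}^2\le C\,\tn{\uin}^2 .
$$
\end{theorem}

{\bf Strategy of proof.} The statement involves only boundary values. By Proposition \ref{prop:exchange}, the stretching in $\Omega$ is at our disposal. As in \cite{HR1}, we use the quadratic form of the associated Helmholtz system. Multiplying the test function by a variable phase makes the real part of that form nonnegative, up to errors of size $\eps|u|^2/{\rm dist}(x,\Gamma)^2$ caused by the rough curvature. We choose a stretching whose normal absorption is $\Lambda\Sigma$ with $\Lambda$ large. Hardy's inequality then absorbs the errors.

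In this section $C$ is independent of $\Lambda$, while $C_\Lambda$ and $c_\Lambda>0$ may depend on it. All are independent of $\tau$ and $\Sigma$. The number $M$ is chosen after $\Lambda$. Since $1/\omega\le\eps\le1/M$, quantities $C_\Lambda\eps$ and $C_\Lambda/\omega$ are as small as we like.

\subsection{The auxiliary stretching}

\begin{lemma}\label{lem:psi}
There is a convex $\phi\in C^{1,1}(\overline\Omega)\cap C^\infty(\Omega)$ with $-\phi$ comparable to ${\rm dist}(\cdot,\Gamma)$ and $\nabla\phi=\nu$ on $\Gamma$. For each $\Lambda\ge1$ there is a $\psi\in C^{1,1}(\overline\Omega)\cap C^\infty(\Omega)$ with $\nabla\psi=\nu$ on $\Gamma$, whose Hessian $\sH$ satisfies
\begin{gather}
\sH\xi\cdot\xi\ge\frac\Lambda2e^{\Lambda\phi}(\nabla\phi\cdot\xi)^2+c_\Lambda\phi^4|\xi|^2,\qquad\xi\in\RR^3,\label{eq:H1}\\
|\sH-\Lambda\nabla\phi\otimes\nabla\phi|\le C+C_\Lambda|\phi|,\qquad|\nabla^k\sH|\le C|\phi|^{-k}+C_\Lambda,\quad k=1,2.\label{eq:H2}
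\end{gather}
\end{lemma}

{\bf Proof.} The function $\phi$ is Lieberman's regularized distance \cite{Lie}. Take an even smooth probability density $\rho$ supported in $|y|\le1/2$, and let
$$
g(x,t):=\int\big(d(x+ty)-\ell\big)\rho(y)\,dy .
$$
Since $|\partial_tg|\le1/2$, the equation $\phi=g(x,\phi)$ has a unique solution, and $|\phi-(d-\ell)|\le|\phi|/2$. The epigraph of $\phi$ is $\{g(x,t)\le t\}$. It is convex because $g$ is convex. The function $g$ is smooth for $t\ne0$. Near $\Gamma\times\{0\}$, boundedness of $\nabla^2d$ gives $|\nabla^{2+k}_{x,t}g|\le C|t|^{-k}$. Differentiating $\nabla\phi=\nabla_xg/(1-\partial_tg)$ yields
\begin{equation}\label{eq:phi}
|\nabla^{2+k}\phi|\le C|\phi|^{-k}\quad{\rm on}\ \Omega,\qquad k=0,1,2 .
\end{equation}
On $\Gamma$, $\partial_tg=0$ because $\rho$ is even. So $\nabla\phi=\nu$ there.

Define $\psi:=\Lambda^{-1}e^{\Lambda\phi}+c_\Lambda\phi^4|x|^2$. With $p=\nabla\phi\cdot\xi$ and $q=\nabla^2\phi\,\xi\cdot\xi\ge0$,
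$$
\sH\xi\cdot\xi=e^{\Lambda\phi}(q+\Lambda p^2)+c_\Lambda\big(2\phi^4|\xi|^2+16\phi^3p\,x\cdot\xi+12\phi^2|x|^2p^2+4\phi^3|x|^2q\big).
$$
The last bracket is at least $\phi^4|\xi|^2-C(p^2+q)$. This gives \eqref{eq:H1} when $c_\Lambda\le1$ is small. The bounds \eqref{eq:H2} follow from \eqref{eq:phi}, from $e^{\Lambda\phi}\le1$, and from $C_\Lambda|\phi|^{-1}\le|\phi|^{-2}+C_\Lambda^2$. \qed

The map equal to $\Sigma\nabla\psi$ on $\Omega$ and to $\Sigma\nu$ outside is a stretching. For the rest of this section $\caL_\tau$ is its operator. Thus $\widetilde\partial=(I+\zeta\sH)^{-1}\nabla$, and $u\in H^1(\Omega;V)$ satisfies $\caL_\tau u=0$.

\subsection{The boundary terms}

For real Lipschitz $h:\Gamma\to\RR^3$ define
$$
N[h]:=i\sum_l\int_\Gamma\tr(u^*A_l\,du)\wedge dh_l .
$$
By \eqref{eq:stokes} this is a bounded hermitian form in $u\in H^{1/2}(\Gamma)$. In particular it is real.

\begin{lemma}\label{lem:bdry}
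For $\eps$ small and every $\eta>0$,
\begin{gather}
N[x]\ge-C\eps\,\tn u^2-C\,\tn{\uin}\,\tn u,\label{eq:N}\\
\omega\|u\|_\Gamma^2\le\eta\,\tn u^2+C_\eta\,\omega\big(\|\uout\|_\Gamma^2+\|\uin\|_\Gamma^2\big).\label{eq:nonglancing}
\end{gather}
\end{lemma}

{\bf Proof.} Terms $O(\|u\|_\Gamma^2)$ are acceptable in \eqref{eq:N}, since $\|u\|_\Gamma^2\le\eps\tn u^2$. Computations on $\Gamma$ that do not use the equation are made for Lipschitz functions and extended by density.

{\bf Pauli.} Only \eqref{eq:N} needs proof. The terms of $N[x]$ containing $\uin$ are $O(\tn{\uin}\tn u)$. In the remaining term write $d\uout=\pi^+d\uout+(d\pi^+)\uout$. The first part contributes nothing, because $\sum\pi^+A_l\pi^+dx_l=(\nu\cdot dx)\pi^+=0$ on $\Gamma$. The second contributes $O(\|u\|^2_\Gamma)$.

{\bf Maxwell.} By \eqref{eq:A}, $N[x]=2\sum\varepsilon_{jkl}\int_\Gamma\overline F_j\,dF_k\wedge dx_l$. Up to terms $O(\|u\|_\Gamma^2)$, in which $\nu$ is differentiated, this is
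$$
2\int_\Gamma\big(\overline F_\nu\dv_\Gamma F_{\rm tan}-\overline F_{\rm tan}\cdot\nabla_\Gamma F_\nu\big)\,dS=-4\Re\int_\Gamma F_{\rm tan}\cdot\nabla_\Gamma\overline F_\nu\,dS .
$$
By \eqref{eq:J}, $A(F_{\rm tan})=A(J)+2\uin$. So $F_{\rm tan}$ may be replaced by $J$, with error $O(\tn{\uin}\tn u)$. Identity \eqref{eq:normal} with $\chi=\overline F_\nu$ gives
$$
-\int_\Gamma J\cdot\nabla_\Gamma\overline F_\nu\,dS=i\int_\Gamma d\overline F_\nu\wedge(F\cdot dx)=\int_\Gamma\tau\Phi|F_\nu|^2dS-i\zeta\int_\Gamma d\overline F_\nu\wedge(F\cdot d\nu).
$$
The last term is $O(\eps\tn u^2)$. The number $\tau\Phi=\tau+\Sigma(\kappa_1+\kappa_2)+\Sigma^2\kappa_1\kappa_2/\tau$ has positive real part. This proves \eqref{eq:N}.

For \eqref{eq:nonglancing}, let $0<s<1$ and let $\chi$ be a mollification of $\overline F_\nu$ at scale $s/\omega$. Then
$$
\|\chi\|_{H^1(\Gamma)}\le C(\omega/s)\|F_\nu\|_\Gamma,\qquad\|\chi-\overline F_\nu\|_\Gamma\le C(s/\omega)^{1/2}\tn u .
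$$
By \eqref{eq:normal}, $|\int\chi F_\nu\Phi\,dS|\le C\omega^{-1}\|\chi\|_{H^1(\Gamma)}\|F_{\rm tan}\|_\Gamma$. Since $\Phi$ is close to $1$, it follows that
$$
\|F_\nu\|_\Gamma\le Cs^{-1}\|F_{\rm tan}\|_\Gamma+C(s/\omega)^{1/2}\tn u .
$$
Choose $s$ small. \qed

\subsection{The energy estimate, proof of Theorem \ref{thm:high}}

Define $\delta:=\omega^{-1}-\phi$ and $\Omega_\omega:=\{x\in\Omega:|\phi|<2/\omega\}$. Introduce
$$
\caN^2:=\int_{\Omega_\omega}\big(|\nabla u|^2+\omega^2|u|^2\big)\,dx,\qquad Q:=\caN^2+\|u/\delta\|^2,\qquad\caH:=\int_\Omega\langle\sH\nabla u,\nabla u\rangle\,dx .
$$
The trace theorem applied to $\chi_0(\omega\phi)u$ gives $\tn u\le C\caN$.

\vskip.1cm
{\bf Step 1. The phase.} Let $\Pi:=\det(I+\zeta\sH)$, and
$$
\vartheta_0:=\arg(1+\zeta\Lambda),\qquad\vartheta:=\vartheta_0+\big(1-\chi_0(\omega\phi)\big)(\arg\Pi-\vartheta_0).
$$
By \eqref{eq:H2}, on $\Omega_\omega$ the eigenvalues of $\sH$ are within $C$ of $\Lambda,0,0$. So $|\arg\Pi-\vartheta_0|\le C\eps$ there. The function $\vartheta$ equals $\vartheta_0$ near $\Gamma$ and equals $\arg\Pi$ outside $\Omega_\omega$. Again by \eqref{eq:H2},
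\begin{equation}\label{eq:phase}
|\nabla^k\vartheta|\le\eps\,(C\delta^{-k}+C_\Lambda),\qquad k=1,2 .
\end{equation}

{\bf Step 2. The Helmholtz identity.} With $w:=e^{-i\vartheta}u^*$, the equation gives
$$
\int_\Omega\Pi\,\tr\Big[\Big(\tau w+\sum_j\widetilde\partial_jw\,A_j\Big)\Big(\tau u+\sum_kA_k\widetilde\partial_ku\Big)\Big]dx=0 .
$$
Expand using \eqref{eq:A}. The terms linear in $\tau$ form a divergence. The terms with $j\ne k$ add up to $i\sum_l\tr(dw\wedge A_l\,du)\wedge dZ_l/\tau$. By \eqref{eq:stokes} and \eqref{eq:flux},
\begin{equation}\label{eq:identity}
\begin{aligned}
&\int_\Omega\Pi\,\tr\big(\widetilde\partial w\cdot\widetilde\partial u+\tau^2wu\big)\,dx\\
&\qquad+e^{-i\vartheta_0}\Big(\tau\int_\Gamma\Phi\,\big(|\uout|^2-|\uin|^2\big)\,dS+N[x]+\zeta N[\nu]\Big)=0 .
\end{aligned}
\end{equation}
Multiply by $e^{-i\theta}$ and take the real part.

\vskip.1cm
{\bf Step 3. The volume integral.} Replacing $\Pi e^{-i\vartheta}$ by $|\Pi|$ changes the integrand only on $\Omega_\omega$, and costs $C\eps\caN^2$. Write
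$$
e^{-i\theta}|\Pi|\,(I+\zeta\sH)^{-2}=\sM_1+i\sM_2
$$
with $\sM_1,\sM_2$ real symmetric. The real part of the new integrand is
\begin{equation}\label{eq:integrand}
\langle\sM_1\nabla u,\nabla u\rangle+|\Pi|\,\omega^2\cos\theta\,|u|^2+\Im\langle\sM_1\nabla\vartheta\cdot\nabla u,u\rangle+\tfrac12\,\sM_2\nabla\vartheta\cdot\nabla|u|^2 .
\end{equation}
For $\lambda\ge0$,
$$
\Re\frac{e^{-i\theta}}{(1+\zeta\lambda)^2}=\frac{(1+\eps^2\lambda^2)\cos\theta+2\eps\lambda}{|1+\zeta\lambda|^4}\,.
$$
Since $\eps|\sH|$ is small, $\sM_1\ge\eps\sH+\frac12\cos\theta$. The third term of \eqref{eq:integrand} is bounded by half of the first plus $C|\nabla\vartheta|^2|u|^2$. Integrate the fourth by parts. There is no boundary term, and $|\nabla\sM_2|\le C\eps|\nabla\sH|$. By \eqref{eq:H2} and \eqref{eq:phase}, the volume integral contributes at least
$$
\frac\eps2\,\caH+\frac{\cos\theta}4\,\caN^2-C\eps Q-C_\Lambda\eps\|u\|^2 .
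$$

{\bf Step 4. The boundary integrals.} The factor $e^{-i\vartheta_0}\Phi$ is close to $1$, and $|\zeta N[\nu]|\le C\eps\caN^2$. The coefficient of $N[x]$ is $\cos(\theta+\vartheta_0)=\cos\arg(\tau+\Sigma\Lambda)$. It lies between $0$ and $\cos\theta+\eps\Lambda$. By \eqref{eq:N}, when $\eps\Lambda^2\le1$,
$$
\cos(\theta+\vartheta_0)\,N[x]\ge-\frac{\cos\theta}4\,\caN^2-C\eps\caN^2-C\tn{\uin}^2 .
$$
Combining with Step 3 yields
\begin{equation}\label{eq:energy}
\omega\|\uout\|_\Gamma^2+\eps\caH\le C\eps Q+C_\Lambda\eps\|u\|^2+C\tn{\uin}^2 .
\end{equation}

{\bf Step 5. Upper bound for $Q$.} Apply \eqref{eq:elliptic} with $\sigma=0$ to $\chi_0(\omega\phi/2)u$. The coefficients of $\widetilde\partial-\nabla$ are $O(C_\Lambda\eps)$, so that error is absorbed. Since $A(\widetilde\partial)u=-\tau u$, and $\omega\le5/\delta$ on the support of the cutoff,
\begin{equation}\label{eq:sub}
\caN\le C\big(\|u/\delta\|+\tn{\uin}\big).
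\end{equation}
Because $\phi$ is convex and $|\nabla\phi|=1$ on $\Gamma$,
$$
\dv\big(e^{\Lambda\phi}\delta^{-1}\nabla\phi\big)\ge e^{\Lambda\phi}\delta^{-2}|\nabla\phi|^2\ge\tfrac12\delta^{-2}-C_\Lambda .
$$
Multiply by $|u|^2$, integrate by parts, and use the first term of \eqref{eq:H1}. This gives the Hardy inequality
\begin{equation}\label{eq:hardy}
\|u/\delta\|^2\le C\omega\|u\|_\Gamma^2+C\Lambda^{-1}\caH+C_\Lambda\|u\|^2 .
\end{equation}
The equation implies $\omega|u|\le C|\nabla u|$. Use this and the second term of \eqref{eq:H1} where $|\phi|\ge\omega^{-1/3}$. Elsewhere $\delta\le2\omega^{-1/3}$. Therefore
\begin{equation}\label{eq:lower}
\|u\|^2\le C_\Lambda\,\omega^{-2/3}(Q+\caH).
\end{equation}
Combine \eqref{eq:sub}, \eqref{eq:hardy}, \eqref{eq:lower}, and \eqref{eq:nonglancing} with a small $\eta$ independent of $\Lambda$. For $M$ large,
\begin{equation}\label{eq:Q}
Q\le C\big(\omega\|\uout\|_\Gamma^2+\Lambda^{-1}\caH+\tn{\uin}^2\big).
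\end{equation}

{\bf Step 6. Choice of $\Lambda$ and $M$.} Insert \eqref{eq:lower} and \eqref{eq:Q} in \eqref{eq:energy}. Choose first $\Lambda$ and then $M$ so large that the terms in $\caH$ and $\uout$ on the right are absorbed. Then $\omega\|\uout\|^2_\Gamma+\eps\caH\le C\tn{\uin}^2$. By \eqref{eq:Q} the same bound holds for $\eps Q$, and so for $\eps\tn u^2$. \qed

\section{Analysis of the BVP for $|\tau|\le M\Sigma$}\label{sec:low}

In this section $b$ is the conformal stretching. The number $M$ is fixed, and constants may depend on it.

\subsection{The integral equation on the wall}

Fix $x\in\Gamma$ and take the projections $\pi^\pm$ at $x$. As functions of $Z$ define
$$
z:=\nu(x)\cdot Z,\qquad w:=\frac{\pi^+A(Z)\pi^-}{R+z},\qquad
\Xi u:=\begin{cases}(\pi^++w)\,u&\text{(Pauli)},\\ (\pi^++w)\,u\,(\pi^--w)&\text{(Maxwell)}.\end{cases}
$$
Let $\Xi_j$ be the part of $\Xi$ of degree $j$ in $w$. Then $\Xi_0$ is the projection $u\mapsto\uout$ at $x$, denoted $P_x$. Define
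\begin{equation}\label{eq:poisson}
\sP_x(Z):=-2\,\nu(x)\cdot\nabla(\sG\,\Xi)=\frac{e^{-R}}{2\pi}\sum_{j=0}^2\Big(\frac z{R^2}+\frac{z+jR}{R^3}\Big)\Xi_j .
\end{equation}
This is the Poisson kernel of the transposed problem in the tangent half space. It is built from wave functions of the type found by Bateman \cite{Bat}. If $Z=Z(x)-Z(y)$ with $y\in\overline\Omega$, then $z$ is a combination of $\tau$ and $1$ with nonnegative coefficients, because $\Omega$ is convex and $|b|\le\Sigma$. Both $z$ and $R$ have argument between $0$ and $\theta$. Hence
\begin{equation}\label{eq:w}
|R+z|\ge|R|,\qquad|w|\le Cr/|R| .
\end{equation}
For $x,y\in\Gamma$ let $m:=\nu(x)-\nu(y)$, so that $\beta=\Sigma m$. Since $|\pi^\pm(x)\pi^\mp(y)|\le|m|$,
\begin{equation}\label{eq:Xi}
|\Xi_jP_y|\le C\big(|m|\,r/|R|\big)^j .
\end{equation}
For $W$-valued functions on $\Gamma$ define
$$
Tg(x):=\int_\Gamma\sP_x(Z)\,P_y\,g(y)\,dS_\tau(y).
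$$
On $\Gamma$, $z=O(|a|^2)$ and $m=O(|a|)$. So the kernel of $T$ is $O(|a|^{-1})$, locally uniformly in $\tau$. In particular $T$ maps $L^2(\Gamma)$ to $L^4(\Gamma)$, and $L^4(\Gamma)$ to $L^\infty(\Gamma)$.

\begin{lemma}\label{lem:bie}
For $\Re\tau>0$ and $u\in\caD$,
\begin{equation}\label{eq:bie}
(I+T)\uout(x)=\frac1\tau\int_\Omega\sP_x(Z)\,\caL_\tau u(y)\,\det(\tau+B(y))\,dy\qquad{\rm in}\ L^2(\Gamma).
\end{equation}
\end{lemma}

{\bf Proof.} The kernel on the right is $O(|a|^{-2})$, locally uniformly in $\tau$, so it maps $L^2(\Omega)$ to $L^2(\Gamma)$. By density and continuation we may suppose that $u$ is Lipschitz and $\tau$ is real.

Take $\nu(x)=e_3$. Let $w_0:=(Z_1-iZ_2)/(R+z)$, and let $\xi$ be the row $(1,w_0)$. The only nonzero entry of $\Xi u$ is $\xi u$ for Pauli, and $\xi u(-w_0,1)^T$ for Maxwell. One has $\xi A(Z)=R\xi$. In addition, $\xi/R$ is the first row of $A(\nabla\log(R+z))$, and $\log(R+z)$ is harmonic. These two facts give
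$$
\sG\xi+\sum_k\partial_k(\sG\xi)A_k=0 .
$$
The formulas
$$
\partial_3w_0=-w_0/R,\qquad(\partial_1+i\partial_2)w_0=1/R,\qquad(\partial_1-i\partial_2)w_0=-w_0^2/R
$$
give $\xi A(\nabla w_0)=0$. So $w_0\sG\xi$ satisfies the same equation. It follows that $\sP_xu+\sum_k(\partial_k\sP_x)(A_ku)=0$ for every $u\in W$.

For $s>0$ use $\sP_x(Z+s\nu(x))$ as test function in Green's identity on $Z(\Omega)$. On $\Gamma$, $A(\nu)u$ equals $\uout$ for Pauli and $\uout+F_\nu I$ for Maxwell. In the second case $\Xi I=0$. Therefore
$$
\int_\Gamma\sP_x(Z+s\nu(x))\,\uout\,dS_\tau=\frac1\tau\int_\Omega\sP_x(Z+s\nu(x))\,\caL_\tau u\,\det(\tau+B)\,dy .
$$
Let $s\to0$. The term $j=0$ on the left is $-2P_x$ times the normal derivative of a single layer potential with continuous density on a $C^{1,1}$ surface. Its classical jump is $\uout(x)$. The terms $j\ge1$ are dominated by $C|m||a|^{-2}\le C|a|^{-1}$, so they have no jump. The right side converges by dominated convergence. \qed

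\begin{theorem}\label{thm:low}
There are $\Sigma_0,C$, depending only on $K,\ell,M$, so that if $\Sigma\ge\Sigma_0$, $\Re\tau>0$ and $\omega\le M\Sigma$, then as operators on $L^\infty(\Gamma)$,
$$
\|T\|\le C,\qquad\|T^2\|\le1/2,\qquad{\rm and\ so}\qquad\|(I+T)^{-1}\|\le2(1+C).
$$
\end{theorem}

\subsection{Geometry of the complex wall}

Suppose that $\mu:=\omega/\Sigma\le M$. The map $y\mapsto\omega y+\Sigma\nu(y)$ takes $\Gamma$ onto a real convex surface. Its area element is $dS_\omega\ge|dS_\tau|$, and $r$ is the distance between the images of $x$ and $y$. By convexity,
\begin{equation}\label{eq:ahlfors}
S_\omega\{y\in\Gamma:r\le t\}\le4\pi t^2 .
\end{equation}
Apply the same fact to the surface $\{\lambda y+\nu(y)\}$, whose area element is $(\lambda+\kappa_1)(\lambda+\kappa_2)dS$. For every $\lambda>0$ this gives
\begin{equation}\label{eq:curv}
\int_{|m|\le\lambda}(\kappa_1+\kappa_2)\,dS(y)\le C\lambda,\qquad\int_{|m|\le\lambda}\kappa_1\kappa_2\,dS(y)\le C\lambda^2 .
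\end{equation}
When $\mu$ is small and $\tau$ is near the imaginary axis, $|R|$ can be much smaller than $r$. Part {\bf iv} of the next lemma shows that this happens on a small set.

\begin{lemma}\label{lem:geom}
Let $C_0:=3\,{\rm diam}\,\Omega$. For $x,y\in\Gamma$ the following hold.

{\bf i.} $|z|$ and $|\nu(y)\cdot Z|$ are at most $|m|r$, and $|m|\le r/\Sigma$. In addition,
$$
|z|+\Sigma|m|^2\le C\Re R,\qquad\omega|z|\le C|R|\Re R .
$$

{\bf ii.} $\mu r^2\le C|R|^2$ and $|m|r\le C|R|$.

{\bf iii.} If $r\ge C_0\omega$, then $\Re R\ge r/2$.

{\bf iv.} For $t>0$ and $\delta>0$, $\ S_\omega\{y:r\le t,\ |R|^2\le\delta r^2\}\le C\delta t^2$.
\end{lemma}

{\bf Proof.} The vector $\nu(x)$ is an outer normal to $K$ at $x-\ell\nu(x)$, and similarly for $y$. So $(a-\ell m)\cdot m\ge0$, that is
\begin{equation}\label{eq:coco}
a\cdot m\ge\ell|m|^2 .
\end{equation}

{\bf i.} The numbers $\nu(x)\cdot a$ and $-\nu(y)\cdot a$ are nonnegative with sum $a\cdot m$. Also $\nu(x)\cdot m=-\nu(y)\cdot m=|m|^2/2$. So $|z|$ and $|\nu(y)\cdot Z|$ are at most $\omega\,a\cdot m+\Sigma|m|^2=m\cdot(\alpha+\beta)$. This is at most $|m|r$. By \eqref{eq:coco} it is also at most $C\,a\cdot\beta$. Now use \eqref{eq:R3} and $|\beta|\le r$.

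{\bf ii.} Only the case $|R|^2\le r^2/4$ needs proof. Then \eqref{eq:R2} implies that $|\alpha|,|\beta|\ge r/2$. With \eqref{eq:coco},
\begin{equation}\label{eq:cone}
|R|^2\ge2\alpha\cdot\beta\ge2\ell\mu|\beta|^2\ge\ell\mu r^2/2,\qquad|m|\le2|\alpha|/\Sigma\le C\mu .
\end{equation}
Both assertions follow.

{\bf iii.} Here $|\alpha|\le r/3$ and $|\beta|\ge2r/3$. So $(\Re R)^2\ge\Re R^2\ge|\beta|^2-|\alpha|^2\ge r^2/3$.

{\bf iv.} By \eqref{eq:ahlfors} we may suppose that $\delta$ is small. Let $\mathcal E$ be the set in question, with $x$ removed. By \eqref{eq:cone}, $|m|\le C\mu\le C\delta$ on $\mathcal E$. Choose coordinates with $x=0$ and $\nu(x)=-e_3$. The part of $\Gamma$ where $\nu_3<0$ contains $\mathcal E$. It is the graph of a convex, locally $C^{1,1}$ function $q$ over an open convex set. Introduce $\xi:=\omega(y_1,y_2)$ and $p(\xi):=\Sigma\nabla q$. On $\mathcal E$, $|\nabla q|\le C\delta$, so
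$$
\alpha=-(\xi,0)+O(\delta r),\qquad\beta=-(p,0)+O(\delta r),\qquad r/3\le|\xi|\le r .
$$
Let $\xi^\perp:=(-\xi_2,\xi_1)$ and $\Theta^\pm(\xi):=p\pm\xi^\perp$. By \eqref{eq:R2},
$$
|\Theta^+|^2|\Theta^-|^2=(|p|^2-|\xi|^2)^2+4(p\cdot\xi)^2\le C\delta^2r^4\quad{\rm on}\ \mathcal E .
$$
One of $|\Theta^\pm|$ is at least $|\xi|$. So $\mathcal E$ lies over the union of the two sets $\mathcal E^\pm:=\{|\xi|\le t,\ |\Theta^\pm|\le C\delta t\}$. The matrix $p':=\partial p/\partial\xi$ is symmetric and nonnegative, and on $\mathcal E$,
$$
dS_\omega\le C\,(1+\det p'+\tr p')\,d\xi .
$$
The map $\Theta^\pm$ is one to one. Indeed, if it has equal values at $\xi$ and $\tilde\xi$, then $(p-\tilde p)\cdot(\xi-\tilde\xi)=0$. For the gradient of a $C^1$ convex function this forces $p=\tilde p$, and then $\xi=\tilde\xi$. The Jacobian of $\Theta^\pm$ is $1+\det p'$. Its integral over $\mathcal E^\pm$ is therefore at most $C\delta^2t^2$. Finally, $p'_{jj}=\partial_j\Theta^\pm_j\ge0$. Integrating first in $\xi_j$ shows that the integral of $p'_{jj}$ over $\mathcal E^\pm$ is at most $C\delta t\cdot t$. \qed

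Decompose dyadically in $r$ and in $|R|/r$. Parts {\bf ii} and {\bf iv} give
\begin{equation}\label{eq:dyadic}
\int_{r\le t,\ |R|^2\le\delta r^2}\frac{dS_\omega}{|R|}\le C\delta^{1/2}t,\qquad\int_{r\le t}\frac{r^2}{|R|^3}\,dS_\omega\le C\mu^{-1/2}t .
\end{equation}

\subsection{Smallness of $T^2$, proof of Theorem \ref{thm:low}}

The norm on $L^\infty(\Gamma)$ is bounded by the supremum in $x$ of the integral of the modulus of the kernel against $dS_\omega$. The symbol $o(1)$ denotes a quantity that tends to zero as $\Sigma\to\infty$, uniformly in $x$ and in $\tau$ with $\Re\tau>0$, $\omega\le M\Sigma$. It may depend on the parameters $\delta$ and $\eta$ introduced below.

\vskip.1cm
{\bf Step 1. The principal part.} By \eqref{eq:poisson}, \eqref{eq:Xi} and parts {\bf i}, {\bf ii} of Lemma \ref{lem:geom}, the kernel of $T$ is $k_1+k_2$, where
$$
k_1:=\frac{z\,e^{-R}}{2\pi R^2}\,P_xP_y,\qquad|k_1|\le\frac{C\,e^{-\Re R/2}}{\omega|R|},\qquad|k_2|\le\frac{C|m|r}{|R|^3}\,e^{-\Re R/2}.
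$$
Where $r\ge C_0\omega$, part {\bf iii} and $|z|\le|m|r\le r^2/\Sigma$ bound both kernels by $C\Sigma^{-1}(1+r^{-1})e^{-r/4}$. By \eqref{eq:ahlfors}, this region contributes $O(1/\Sigma)$.

Where $r\le C_0\omega$, there are two bounds for the integral of $|k_2|$. From $|m|\le r/\Sigma$ and \eqref{eq:dyadic}, it is at most $C\mu^{1/2}$. On the other hand,
$$
|k_2|\le C\mu^{-3/2}r^{-2}\min(r/\Sigma,\Sigma^{-1/2}),
$$
so it is also at most $C\mu^{-3/2}\Sigma^{-1/2}\log\Sigma$. The smaller of the two bounds is $o(1)$.

For small $\delta>0$, let $T_1$ be the operator with kernel $\chi k_1$, where
$$
\chi(x,y):=\chi_0\Big(\frac r{C_0\omega}\Big)\,\chi_0\big(\Sigma^{1/4}|m|\big)\,\Big(1-\chi_0\Big(\frac{|R|}{\delta\omega}\Big)\Big).
$$
By \eqref{eq:dyadic}, $\|T_1\|\le C$ with $C$ independent of $\delta$. Consider a point with $r\le C_0\omega$ and $\chi\ne1$. Either $|m|\ge\Sigma^{-1/4}$, and then $\Re R\ge\Sigma^{1/2}/C$. Or $|R|\le2\delta\omega$, and then $r\le\delta^{1/2}\omega$ or $|R|^2\le4\delta r^2$. So \eqref{eq:dyadic} gives
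\begin{equation}\label{eq:T0}
\|T-T_1\|\le C\delta^{1/2}+o(1).
\end{equation}
It remains to show that $\|T_1^2\|=o(1)$ for fixed $\delta$. If $\omega\le\Sigma^{1/4}$, use $|\chi k_1|\le C_\delta/\Sigma$ to find $\|T_1\|\le C_\delta\Sigma^{-1/2}$. From now on $\omega\ge\Sigma^{1/4}$.

\vskip.1cm
{\bf Step 2. The kernel of $T_1^2$.} Let primes denote quantities attached to the pair $(y,x')$. The kernel of $T_1^2$ at $(x,x')$ is
$$
\int_\Gamma e^{-R-R'}\,\mathsf a\ dS_\tau(y),\qquad\mathsf a:=\frac{\chi\chi'zz'}{4\pi^2R^2R'^2}\,P_xP_yP_{x'} .
$$
Its integrand is at most $C_\delta\,\omega^{-4}e^{-\Re R'/2}$. For fixed $x$, each of $y$ and $x'$ is confined to a set of $S_\omega$-measure at most $C\omega^2$. As a function of $y$,
$$
d(R+R')=p\cdot dZ,\qquad p:=\frac{Z'}{R'}-\frac ZR\,.
$$
For small $\eta>0$, split $\mathsf a$ using $\chi_1:=\chi_0(|\nu(y)\times p|/\eta)$.

\vskip.1cm
{\bf Step 3. The nearly stationary part.} On the support of $\mathsf a$, part {\bf i} of Lemma \ref{lem:geom} gives $|\nu(y)\cdot p|\le C_\delta\Sigma^{-1/4}$. So for large $\Sigma$, $|p|\le3\eta$ on the support of $\chi_1\mathsf a$. Fix $x$ and $y$, and consider the points $x'$ in this support with $\Re R'\le\eta\omega$. They satisfy
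$$
|Z'-i(\Im R')\,Z/R|\le C_\delta\,\eta\omega .
$$
Thus $Z(x')$ is within $C_\delta\eta\omega$ of a fixed segment in $\CC^3$ of length at most $C_\delta\omega$. By \eqref{eq:R1}, these points are covered by $C_\delta/\eta$ sets of $r$-diameter at most $C_\delta\eta\omega$. By \eqref{eq:ahlfors}, their measure is at most $C_\delta\eta\omega^2$. Therefore $\chi_1\mathsf a$ contributes at most $C_\delta(\eta+e^{-\eta\omega/2})=C_\delta\eta+o(1)$ to $\|T_1^2\|$.

\vskip.1cm
{\bf Step 4. Integration by parts.} Define the Lipschitz field
$$
U(y):=(1-\chi_1)\,\mathsf a\ \frac{\nu(y)\times\overline p}{|\nu(y)\times p|^2}\,.
$$
The integral over $\Gamma$ of $d(e^{-R-R'}U\cdot dZ)$ vanishes. By \eqref{eq:area},
$$
\int_\Gamma e^{-R-R'}(1-\chi_1)\,\mathsf a\ dS_\tau=\sum_k\int_\Gamma e^{-R-R'}\,dU_k\wedge dZ_k .
$$
Measure differentials in the metric of the real surface $\{\omega y+\Sigma\nu(y)\}$. Then $|dZ|,|dr|,|dr'|\le1$ and $|d\nu|\le1/\Sigma$. On the support of $\mathsf a$, $|dR|+|dR'|\le C_\delta$. Hence $p$, the cutoffs, $P_y$, $\omega/R$ and $\omega/R'$ have differentials $O(\Sigma^{-1/4})$. Since $\nu(y)\cdot dZ=0$,
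$$
dz=-m\cdot dZ,\qquad dz'=Z'\cdot d\nu .
$$
Using $|m|\le2\Sigma^{-1/4}$, $|z|\le C\Re R$ and $|z'|\le C\Re R'$ yields
$$
|e^{-R-R'}dU|\le C_{\delta,\eta}\ \omega^{-4}\big(\Sigma^{-1/4}+\omega|d\nu|\big).
$$
The term $\omega|d\nu|$ need not be small, but its mean is. On the support, $|m|\le\lambda:=2\min(\Sigma^{-1/4},C_0\mu)$. By \eqref{eq:curv},
$$
\int_{|m|\le\lambda}|d\nu|\,dS_\omega\le\int_{|m|\le\lambda}\big(\omega(\kappa_1+\kappa_2)+2\Sigma\kappa_1\kappa_2\big)\,dS\le C(\omega\lambda+\Sigma\lambda^2)\le C\omega\Sigma^{-1/4}.
$$
So this part of the kernel of $T_1^2$ is $O(\omega^{-2}\Sigma^{-1/4})$. After integration in $x'$ it contributes $o(1)$.

\vskip.1cm
{\bf Step 5. Conclusion.} Steps 3 and 4 and \eqref{eq:T0} give $\|T\|\le C+o(1)$ and
$$
\|T^2\|\le C\delta^{1/2}+C_\delta\eta+o(1).
$$
Choose $\delta$, then $\eta$, then $\Sigma_0$. Finally $(I+T)^{-1}=(I-T)(I-T^2)^{-1}$. \qed

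\section{Proofs of the Main Theorems}\label{sec:main}

\subsection{Transmission across the layer}

\begin{lemma}\label{lem:cross}
Let $0<c<c_0$, $\Sigma\ge1$ and $\Re\tau>0$. Let $\mathsf e$ be an entry of $\sE$ or of $\nabla\sE$. The operators from $L^2(K)$ to $L^2(\Gamma)$ with kernels
$$
(\omega+\Sigma)^2\,\mathsf e(\pm Z),\qquad Z=\tau(x-y)+\Sigma\nu(x),\quad x\in\Gamma,\ y\in K,
$$
have norm at most $Ce^{-c\Sigma}$, with $C$ depending only on $K,\ell,c$.
\end{lemma}

{\bf Proof.} The function $\mathsf e$ is $e^{-R}/R$ times a polynomial in $Z/R$ and $1/R$. By \eqref{eq:R3}, $\Re R\ge c_0\Sigma$. For $\omega\le M'\Sigma$, with any fixed $M'$, the kernel is therefore $O(\Sigma^2e^{-c_0\Sigma})$, and this suffices.

Let $\omega\ge M'\Sigma$ with $M'$ large. Choose $c'\in\,]c,c_0[$ and a neighborhood $K'\Subset\Omega$ of $K$ on which $\nu(x)\cdot a\ge c'|a|$. For $y\in K'$,
$$
R=\tau|a|+\Sigma g,\qquad g:=\frac{2\nu(x)\cdot a+\zeta}{|a|+R/\tau},\qquad\zeta=\Sigma/\tau .
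$$
The function $g$ and its $y$-derivatives are bounded, and $\Re g\ge c'$ by \eqref{eq:R3}. Put $s:=\Im\tau$. Since $|a|$ is bounded below, $e^{-|a|\Re\tau}$ absorbs all powers of $\Re\tau$. So the kernel has the form $(1+|s|)e^{-is|x-y|}h(x,y)$, where $h$ and its $y$-derivatives of order at most three are $O(\Sigma^3e^{-c'\Sigma})$.

Insert a cutoff in $y$ supported in $K'$ and equal to $1$ on $K$. Compose the operator with its adjoint. The resulting phase is $s(|x-y|-|x'-y|)$. Divided by $s|x-x'|$, it has bounded $y$-derivatives. Its gradient is then bounded below, because the radial parametrization of a convex surface from an interior point is Lipschitz. Three integrations by parts bound the composed kernel by
$$
Ce^{-2c\Sigma}(1+|s|)^2\,(1+|s||x-x'|)^{-3}.
$$
Schur's test on $\Gamma$ completes the proof. \qed

\subsection{The stretched equation, proof of Theorem \ref{thm:stretched}}

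Take $M$ from Theorem \ref{thm:high}, and then $\Sigma_0\ge1$ from Theorem \ref{thm:low}.

\vskip.1cm
{\bf Uniqueness.} Suppose that $u\in\caD$ and $\caL_\tau u=0$. If $\omega\ge M\Sigma$, Theorem \ref{thm:high} gives $\uout=0$. If $\omega\le M\Sigma$, then $\uout=-T\uout=T^2\uout$ is bounded, and Theorem \ref{thm:low} gives $\uout=0$. In both cases \eqref{eq:green} and \eqref{eq:green2} show that $u=0$.

\vskip.1cm
{\bf Existence.} Part {\bf ii} of Proposition \ref{prop:wp} now applies with $\gamma=0$. It yields the closed range and the holomorphic solution $u$.

Define $U:=\caR_\tau(1_\Omega f)$. For Maxwell's equations and real $\tau$, admissibility gives $(1-\Delta_Z)\tr U=0$ on $\RR^3$, so $\tr U=0$. By continuation $U$ has values in $V$ for all $\tau$. Thus, for both systems, Theorem \ref{thm:high} applies to $u-U$, whose incoming part is $-U_{\rm in}$. It gives
\begin{equation}\label{eq:uU}
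\omega\|(u-U)_{\rm out}\|_\Gamma^2+\|u-U\|_\Gamma^2\le C\,\tn U^2,\qquad\omega\ge M\Sigma .
\end{equation}

{\bf The polynomial bound.} On compact subsets of the half plane, \eqref{eq:poly} follows from Proposition \ref{prop:wp}. Let $\omega$ be large compared with $M\Sigma$ and $\|\sigma\|_\infty$. Then $|\beta|\le|\alpha|/2$, so $|R|\ge\omega|a|/2$ by \eqref{eq:R2}. Hence $\omega^2|\sE(Z)|\le C(\omega|a|^{-1}+|a|^{-2})$. It follows that $\caR_\tau:L^2(\Omega)\to L^2_{\rm loc}(\RR^3)$ has norm $O(\omega)$. So does the integral in \eqref{eq:green}, from $L^2(\Gamma)$ to $L^2(\Omega)$.

For such $\omega$, $\widetilde\partial$ is a small perturbation of $\nabla$. So \eqref{eq:ellfree} and \eqref{eq:elliptic} hold with uniform constants. We find in turn
$$
\|U\|_{H^1(\Omega)}+\omega\|U\|\le C\omega^2\|f\|,\qquad\|u-U\|_\Gamma\le C\tn U\le C\omega^2\|f\|,\qquad\|u-U\|\le C\omega^3\|f\| .
$$
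The second estimate uses \eqref{eq:uU}, and the third uses \eqref{eq:green}. Then \eqref{eq:elliptic} gives \eqref{eq:poly}.

\vskip.1cm
{\bf Decay across the layer.} Suppose that $f$ is supported in $K$, where $b$ and $B$ vanish. Then $U=\tau^2\int_K\sE(Z)f\,dy$, and $U=u^0$ on $K$.

If $\omega\ge M\Sigma$, Lemma \ref{lem:cross} gives $\|U\|_\Gamma+\omega^{-1}\|U\|_{H^1(\Gamma)}\le Ce^{-c\Sigma}\|f\|$. By interpolation, $\tn U\le C\omega^{1/2}e^{-c\Sigma}\|f\|$. Then \eqref{eq:uU} yields
\begin{equation}\label{eq:decay}
\|\uout\|_\Gamma\le Ce^{-c\Sigma}\|f\| .
\end{equation}
If $\omega\le M\Sigma$, then for $x\in\Gamma$ and $y\in K$ one has $\Re R\ge c_0\Sigma$ and $r\le C\Sigma$. By \eqref{eq:poisson} and \eqref{eq:w}, the right side of \eqref{eq:bie} is bounded by $C\Sigma^2e^{-c_0\Sigma}\|f\|$. Iterating \eqref{eq:bie} shows that $\uout\in L^\infty(\Gamma)$. Theorem \ref{thm:low} gives \eqref{eq:decay} again.

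\vskip.1cm
{\bf The error.} On $K$, $u^0-u$ equals the integral in \eqref{eq:green}. For Pauli's equations its density is $\uout$. For Maxwell's equations it equals \eqref{eq:green2}, with $A(J)=\uout$. Since $|dS_\tau|\le C(\omega+\Sigma)^2dS$, the transposed form of Lemma \ref{lem:cross} gives
$$
\|u-u^0\|_{L^2(K)}\le Ce^{-c\Sigma}\|\uout\|_\Gamma .
$$
With \eqref{eq:decay} this proves \eqref{eq:error}. None of the constants in the proof of \eqref{eq:error} depends on $\sigma$. \qed

\subsection{The layer equations on $\RR_t\times\Omega$, proof of Theorem \ref{thm:time}}

{\bf Uniqueness.} If $f=0$, the Laplace transform of a causal solution satisfies $\widehat v=(\tau+B)^{-1}B\nabla\widehat u$ and $\caL_\tau\widehat u=0$ for large $\Re\tau$. By Theorem \ref{thm:stretched} both transforms vanish.

\vskip.1cm
{\bf Existence.} The transform $\widehat f$ is holomorphic in $\Re\tau>0$, supported in $K$ and admissible. It is bounded in each half plane $\Re\tau\ge\gamma>0$. Let $\widehat u$ be the solution from Theorem \ref{thm:stretched}, and define $\widehat v:=(\tau+B)^{-1}B\nabla\widehat u$. Then $|\widehat v|\le|\nabla\widehat u|$. By \eqref{eq:poly}, the pair is polynomially bounded in each of these half planes. It is therefore the Laplace transform of a distribution $(u,v)$ supported in $t\ge0$, and this distribution solves \eqref{eq:pml}.

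Apply Plancherel's theorem on the line $\Re\tau=\gamma>0$. Estimate \eqref{eq:poly} gives the $H^{-4}$ regularity, and \eqref{eq:error} gives \eqref{eq:timeerror}. The constant in \eqref{eq:timeerror} is independent of $\gamma$, so the case $\gamma=0$ follows by monotone convergence. \qed

\end{document}
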